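# The interaction of gaps with a free boundary of arbitrary shape in a two dimensional dimer system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the region enclosed by a simple closed path of the unit triangular lattice. We consider lozenge tilings of $R$ in which the whole boundary is free. We prove that the geometric mean of the correlations of the two triangular gaps of side two at a point $z$ is asymptotic to $\frac{\sqrt3}{2\pi\rho}$, $\rho\to\infty$, where $\rho$ is the conformal radius of $R$ at $z$. This holds uniformly over all regions, however rough their boundary. More generally, any finite family of gaps of even charge obeys Coulomb's law inside a conductor of the shape of $R$. The fine structure of the boundary enters only through a bounded, asymptotically harmonic potential, which we determine for polygons. The half-plane case gives the $\frac1{4\pi r}$ law of Ciucu and Krattenthaler.

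## 1. Introduction

Correlations of gaps in dimer coverings go back to Fisher and Stephenson [9]. Kenyon [15] determined them for gaps that are unions of dimers. For charged gaps in the bulk of the hexagonal lattice, Ciucu [5][6] showed that large classes of them follow the laws of two dimensional electrostatics.

The first result on a *free* boundary, across which dimers may protrude, is due to Ciucu and Krattenthaler [8]. A triangular gap of side two, pointing away from a free lattice line at distance $r$, has correlation asymptotic to $\frac1{4\pi r}$. It is thus attracted like a charge near a straight conductor. Gilmore [10] found $\frac3{4\pi r}$ for the opposite orientation, and remarked that the factor 3 lacked an explanation. In [11] he treated collinear triangles of even side pointing away from the line. Ciucu [7] treated a right angle with one free and one constrained side, and formulated a conjecture for general shapes. All these results rest on exact enumerations in special regions. On the square lattice, Berestycki, Lis and Qian [2] found the scaling limit of the height function in a half-plane with free boundary.

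In this paper we allow the free boundary to be *any* simple closed lattice path, and the gaps to have any shape and any even charge. The boundary still acts as a conductor. Its surface need not be at constant potential, much as different faces of a metal crystal have different work functions. This accounts for Gilmore's factor 3.

## 2. Set-up and results

Let $\zeta=e^{2\pi i/3}$, and draw the triangular lattice with vertex set $i\mathbb Z[\zeta]$, so that it has vertical lines. A *region* is the closed bounded set enclosed by a simple closed lattice path. In a *tiling* of a region $R$, a lozenge may protrude halfway across any boundary edge. The protruding halves are discarded, so they never obstruct one another.

A *gap* is a region removed from the interior of $R$, and lozenges may not protrude into it. Its *charge* is the number of its right-pointing unit triangles minus the number of its left-pointing ones. With $\operatorname M$ denoting the number of tilings, the *correlation* of disjoint gaps is
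$$\omega_R(\Delta_1,\dots,\Delta_n)=\frac{\operatorname M(R\setminus(\Delta_1\cup\dots\cup\Delta_n))}{\operatorname M(R)}.$$
The denominator is positive, since $R$ can be tiled by parallel lozenges. We write $\triangleleft_2(z)$ and $\triangleright_2(z)$ for the triangles of side two whose vertical side has the lattice point $z$ as its midpoint.

Let $d(z)$ be the distance from $z$ to the complement of $R$. Let $g_R$ be the Dirichlet Green function of $R$ and $\rho_R$ the conformal radius, so that
$$g_R(z,w)=-\log|z-w|+\log\rho_R(z)+o(1),\qquad w\to z.$$
By Koebe's theorem, $d\le\rho_R\le4d$.

**Theorem 1.** *As $d(z)\to\infty$, uniformly over all regions $R$ and lattice points $z$,*
$$\sqrt{\omega_R(\triangleleft_2(z))\,\omega_R(\triangleright_2(z))}\sim\frac{\sqrt3}{2\pi\rho_R(z)}.\tag{2.1}$$
*Moreover, for $d(z)$ large, the quantity*
$$V_R(z):=\frac14\log\frac{\omega_R(\triangleright_2(z))}{\omega_R(\triangleleft_2(z))}$$
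*is bounded in modulus by an absolute constant.*

The single function $V_R$ carries the entire influence of the fine structure of the boundary.

**Theorem 2.** *To every gap $\Delta$ of even charge one can attach a constant $c(\Delta)\ge0$ so that the following holds. Fix gaps $\Delta_1,\dots,\Delta_n$ of even charges $q_1,\dots,q_n$. Let $z_1,\dots,z_n$ be lattice points of $R$ such that the numbers $g_R(z_j,z_{j'})$, $j\ne j'$, stay in a fixed compact subset of $(0,\infty)$. Then, as $\min_jd(z_j)\to\infty$, uniformly in $R$,*
$$\omega_R(\Delta_1+z_1,\dots,\Delta_n+z_n)=\Big(\prod_jc(\Delta_j)+o(1)\Big)\prod_j\frac{e^{q_jV_R(z_j)}}{\rho_R(z_j)^{q_j^2/4}}\prod_{j<j'}e^{-\frac12q_jq_{j'}g_R(z_j,z_{j'})}.\tag{2.2}$$
*For a triangle of side $2m$, of either orientation,*
$$c(\Delta)=\prod_{k=0}^{m-1}\frac{3^{k+1/2}\,k!^2}{2\pi}.\tag{2.3}$$

To describe $V_R$, consider a sequence of regions $R$ and mesh sizes $\delta\to0$. We write $\delta R\to\Omega$ if suitable conformal maps from the unit disc onto the interiors of the sets $\delta R$ converge locally uniformly to a conformal map onto $\Omega$. We identify a unit triangle $t$ with its center. Its *orientation* $\varepsilon(t)$ is $+1$ if it points right and $-1$ if it points left.

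**Theorem 3.** *Let $\delta R\to\Omega$. Along a subsequence, $V_R(\cdot/\delta)$ converges locally uniformly to a bounded harmonic function $V$ on $\Omega$, with the following properties.*

(a) *Suppose that, within a fixed disc, each $\delta R$ coincides with a half-plane bounded by a rescaled lattice line, and that these sets converge to a half-disc contained in $\Omega$. If the unit triangles of $R$ with a side on that line have orientation $\sigma$, then $V$ has boundary value $-\frac\sigma4\log3$ on the open diameter.*

(b) *Let $l,r$ be adjacent left- and right-pointing unit triangles with $\delta l\to z\in\Omega$, and let $\nu$ be the unit vector from $l$ to $r$. A uniformly random tiling of $R$ contains the lozenge $l\cup r$ with probability $\frac13+\frac\delta\pi\partial_\nu V(z)+o(\delta)$.*

For the dilations of a fixed lattice polygon, part (a) determines $V$. No subsequence is then needed, and (2.2) is explicit.

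The half-plane correlation $\omega_f(k)$ of [8] is defined through half hexagons whose other sides are constrained. It agrees with ours.

**Proposition 4.** *Let $R_n$ coincide with the half-plane $\operatorname{Re}z\le0$ within distance $n$ of the origin. For all large $k$, we have $\omega_{R_n}(\triangleleft_2(-k\sqrt3))\to\omega_f(k)$ as $n\to\infty$.*

*Remark 1.* In this half-plane $\rho=2r$ and $V\equiv\frac14\log3$. Letting $n$ grow fast enough with $k$, we obtain $\omega_f(k)\sim\frac1{4\pi r}$, which is [8, Theorem 1]. Formula (2.2) also reproduces the constants of [10] and [11]. The vanishing of $\nabla V$ agrees, through Theorem 3(b), with [8, Corollary 3].

*Remark 2.* The geometric mean in (2.1) cannot be replaced by one of its factors, even if $\Omega$ is prescribed. Dilations of a right-pointing triangle give $V\equiv-\frac14\log3$. If we first attach a unit triangle to each boundary edge and then dilate, we get $V\equiv\frac14\log3$. A diagonal argument yields two sequences with the same limit $\Omega$, along which $\rho_R\,\omega_R(\triangleleft_2)$ tends to $\frac3{2\pi}$ and $\frac1{2\pi}$, respectively.

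*Remark 3.* We do not treat gaps of odd charge. The local Pfaffian formula on which our proof rests does not apply to them.

In Section 3 we express correlations through a coupling function, and state its scaling limit as Theorem 6. The main new ingredient is an inequality valid along every lattice boundary, proved in Section 4. Theorem 6 is proved in Section 5, using estimates that are established independently in Section 6. Section 7 contains the proofs of the results stated above.

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$.

## 3. The coupling function

We encode the free boundary by a ring of triangles, a device adapted from [12] and [2]. Orient $\partial R$ counterclockwise. For a boundary edge $e$, let $t_e$ be the unit triangle of $R$ with side $e$.

The plane graph $\Gamma$ has as vertices the unit triangles of $R$, a vertex $p_e$ for each boundary edge, and a vertex $c_v$ for each boundary vertex. The new vertices are drawn in a thin collar around $R$. Adjacent triangles are joined, and for $e=uv$ we add the edges $t_ep_e$, $p_ec_u$, $p_ec_v$, $c_uc_v$. We regard $p_e$ as the missing neighbor of $t_e$, and give it the orientation $-\varepsilon(t_e)$.

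If $R$ has an odd number of unit triangles, we split one vertex $c_v$ into adjacent vertices $c_v'$ and $c_v''$. They serve the boundary edges entering and leaving $v$, respectively.

Every tiling extends in exactly two ways to a perfect matching of $\Gamma$. Indeed, each $p_e$ not used by the tiling must be matched to one of its two neighbors on the ring. The choice for one of them forces the choice for the next, and the matching in between. This closes up consistently because the number of vertices to be matched is even. If no $p_e$ remains, the ring is an even cycle.

At a boundary vertex $v$, with entering edge $e$ and leaving edge $e'$, list the triangles of $R$ containing $v$ clockwise as $t_1=t_e,\dots,t_k=t_{e'}$. Here $1\le k\le5$. Put $t_0=p_e$, $t_{k+1}=p_{e'}$ and
$$\alpha_v=-\varepsilon(t_1)\cdots\varepsilon(t_{k-1}).$$
Define a skew-symmetric matrix $A$, supported on the edges of $\Gamma$, by $A(t,t')=\varepsilon(t)$ for each triangle $t$ of $R$ and each neighbor $t'$, and by
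$$A(p_e,c_v)=1,\qquad A(p_e,c_u)=A(c_u,c_v)=\alpha_u\quad(e=uv),\qquad A(c_v',c_v'')=1.$$

The product of the entries counterclockwise around each bounded face is $-1$. By Kasteleyn's lemma [14], the product around any cycle enclosing an even number of vertices is then $-1$. Matchings that differ along such cycles have the same sign in the Pfaffian. Hence $|\operatorname{Pf}A|=2\operatorname M(R)\ne0$.

**Lemma 5.** *Let $S$ be a set of unit triangles in the interior of $R$, such that each connected component of their (closed) union contains an even number of them. Then*
$$\operatorname M(R\setminus S)/\operatorname M(R)=\big|\operatorname{Pf}\big(A^{-1}(t,a)\big)_{t,a\in S}\big|.$$

*Proof.* Triangles with a common vertex lie on a common face of $\Gamma$, so a cycle avoiding $S$ cannot separate them. Each cycle in the superposition of two perfect matchings of $\Gamma\setminus S$ therefore encloses an even number of vertices of $\Gamma$. Thus the Pfaffian of $A$ restricted to $\Gamma\setminus S$ is $\pm2\operatorname M(R\setminus S)$. Jacobi's identity for complementary Pfaffian minors finishes the proof. $\square$

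Let $Kf(t)$ be the sum of $f$ over the three neighbors of $t$. For a triangle $a$ of $R$, the *coupling function* $G(\cdot,a)=\varepsilon(a)A^{-1}(\cdot,a)$ satisfies, on the triangles of $R$,
$$KG(\cdot,a)=\mathbf 1_a,\qquad G(t,a)=-\varepsilon(t)\varepsilon(a)G(a,t).\tag{3.1}$$

Put $\eta_t=\exp\big(\frac{4\pi i}3\varepsilon(t)\operatorname{Im}t\big)$, a cube root of unity. For adjacent left- and right-pointing triangles $l,r$ we have
$$\eta_l\eta_r=\sqrt3\,(r-l).\tag{3.2}$$
The triangles with given $\varepsilon$ and $\eta$ form a coset of $\Lambda=\sqrt3\,\mathbb Z[\zeta]$, which we call a *class*. The symbol $D$ stands for any difference $f(t+\lambda)-f(t)$ along one of the six shortest vectors $\lambda$ of $\Lambda$. In estimates we take the maximum over the choices.

Let $P$ be the coupling function of the whole plane [15][16]. It is symmetric, satisfies $KP(\cdot,a)=\mathbf 1_a$, vanishes for equal orientations, and equals $\frac13$ for neighbors. For opposite orientations,
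$$P(t,a)=\frac{\varepsilon(t)}\pi\operatorname{Re}\frac{\eta_t\eta_a}{t-a}+O(|t-a|^{-2}).\tag{3.3}$$

Theorems 1–3 will be deduced from the following result.

**Theorem 6.** *Let $\delta R\to\Omega$, and let $\varphi$ map $\Omega$ conformally onto the upper half-plane $\mathbb H$. There are a subsequence, a holomorphic function $u$ on $\Omega$ and a sign $\kappa$ such that, with $\Phi_\sigma=e^{\sigma u}\sqrt{\varphi'}$, $z=\delta t$, $w=\delta a$ and $\sigma=\varepsilon(t)$,*
$$A^{-1}(t,a)=-\frac\delta\pi\operatorname{Re}\frac{\eta_t\Phi_\sigma(z)\,\eta_a\Phi_{-\sigma}(w)}{\varphi(z)-\varphi(w)}+o(\delta)\qquad\text{if }\varepsilon(a)=-\sigma,\tag{3.4}$$
$$A^{-1}(t,a)=\kappa\frac\delta\pi\operatorname{Re}\frac{\eta_t\Phi_\sigma(z)\,\overline{\eta_a\Phi_\sigma(w)}}{\varphi(z)-\overline{\varphi(w)}}+o(\delta)\qquad\text{if }\varepsilon(a)=\sigma.\tag{3.5}$$
*Formula (3.5) is locally uniform on $\Omega^2$, and (3.4) is so off the diagonal. The latter extends to the diagonal if $\varepsilon(a)P(t,a)$ is subtracted on the left and its main term from (3.3) on the right. After $m$ differences $D$ in the two variables, the errors are $o(\delta^{m+1})$.*

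## 4. A boundary relation and a boundary inequality

Let $f$ be a real function on the triangles of $R$ and the vertices $p_e$, and put
$$\|f\|_\partial^2=\sum_e\big(f(t_e)^2+f(p_e)^2\big).$$
At a boundary vertex write $f_j=f(t_j)$. Put $y_j=f_j$ for even $j$, and $y_j=\varepsilon(t_1)f_j$ for odd $j$.

**Lemma 7.** *For $f=G(\cdot,a)$, at every boundary vertex,*
$$y_0+y_1=\ y_2-y_1,\quad y_2+y_3,\quad y_3-y_4,\quad -y_4-y_5,\quad y_6-y_5,\tag{4.1}$$
*according as $k=1,2,3,4,5$.*

*Proof.* For $e=uv$ consider the linear form $\ell_e=f(p_e)+\alpha_uf(c_u)-f(c_v)$. Row $c_v$ of $Af$ equals $-\ell_e-\alpha_v\ell_{e'}$. At a split vertex the two rows are $\ell_*-\ell_e$ and $\ell_*-\alpha_v\ell_{e'}$, where $\ell_*=f(c_v'')-f(c_v')$.

These rows are linearly independent, because $A$ is invertible, and there are as many of them as there are forms. The rows vanish at $G(\cdot,a)$, so all the forms do. Together with row $p_e$ this gives
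$$f(p_e)=f(c_v)-\alpha_uf(c_u),\qquad\varepsilon(t_e)f(t_e)=f(c_v)+\alpha_uf(c_u).$$
Computing $2f(c_v)$ from both edges at $v$, we get
$$f_0+\varepsilon(t_1)f_1=\alpha_v\big(\varepsilon(t_k)f_k-f_{k+1}\big),\tag{4.2}$$
which is (4.1). $\square$

For a triangle $t$ of $R$, define
$$Tf(t)=\sum_{t'}\big(f(t'_+)-f(t'_-)\big).$$
Here $t'$ runs over the triangles of $R$ adjacent to $t$, and $t,t'_+,t'_-$ are the neighbors of $t'$ in counterclockwise order. The next lemma plays the part that Rellich identities play for elliptic equations in rough domains.

**Lemma 8.** *Let $f$ satisfy (4.1). Let $h$ agree with $f$ at all $p_e$ and at all triangles touching $\partial R$. Then*
$$\|f\|_\partial^2\lesssim\sum_{t\in R}(Kh(t))^2+\Big|\sum_{t\in R}\varepsilon(t)\,Kf(t)\,Tf(t)\Big|.$$

*Proof.* For a boundary vertex $v$, set
$$E_v=\sum_{j=1}^k(y_j^2+2y_{j-1}y_{j+1})+\tfrac12(y_0^2-y_1^2-y_k^2+y_{k+1}^2),$$
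$$B_v=2\sum_{j=1}^{k-1}(-1)^{j-1}y_{j-1}y_{j+2}+y_1(y_2-\tfrac12y_0)+(-1)^ky_k(y_{k-1}-\tfrac12y_{k+1}).$$
We claim that
$$\sum_vE_v\le\sum_{t\in R}(Kh(t))^2,\qquad\sum_vB_v=\sum_{t\in R}\varepsilon(t)\,Kf(t)\,Tf(t).\tag{4.3}$$
At an interior vertex, number the six triangles clockwise modulo 6.

For the first claim, expand the squares and assign each cross term to the vertex shared by its two triangles. This gives
$$\sum_t(Kh(t))^2=\sum_{v\in R}\ \sum_{j:\,t_j\in R}(h_j^2+2h_{j-1}h_{j+1})+\sum_e\big(h(p_e)^2-h(t_e)^2\big).$$
An interior vertex contributes $(h_1+h_3+h_5)^2+(h_2+h_4+h_6)^2\ge0$. The remaining terms add up to $\sum_vE_v$.

For the second claim, consider an interior edge at $v$, separating $t=t_j$ from $t'=t_{j+1}$. Let $x=f_{j-1}$ and $x'=f_{j+2}$. Let $z,z'$ be the values of $f$ at the third neighbors of $t,t'$. This edge contributes to the right side the amount
$$\varepsilon(t)\big[(f(t')+x+z)(x'-z')+(f(t)+x'+z')(x-z)\big].$$
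The bracket equals $2xx'-2zz'+f(t)(x-z)+f(t')(x'-z')$. So the contribution is the sum, over the two endpoints of the edge, of
$$\varepsilon(t_j)\big[2f_{j-1}f_{j+2}+f_{j-1}f_j+2f_jf_{j+1}+f_{j+1}f_{j+2}\big].\tag{4.4}$$
(The inserted terms $2f_jf_{j+1}$ cancel between the endpoints.)

Around an interior vertex, (4.4) sums to zero. At a boundary vertex its sum over $1\le j\le k-1$ telescopes to
$$B_v+\tfrac32\big(y_0y_1+(-1)^ky_ky_{k+1}\big).$$
The last parenthesis equals $\varepsilon(t_e)f(t_e)f(p_e)-\varepsilon(t_{e'})f(t_{e'})f(p_{e'})$, which sums to zero along $\partial R$. This proves (4.3).

The table gives the general solution of (4.1), and the value of $3E_v+2B_v$ obtained by substituting it.

| $k$ | $(y_0,\dots,y_{k+1})$ | $3E_v+2B_v$ |
|---|---|---|
| 1 | $(s_1+r_1,\,-r_1,\,s_1-r_1)$ | $9s_1^2+3r_1^2$ |
| 2 | $(s_1+r_1,\,s_2-r_1,\,s_2+r_1,\,s_1-r_1)$ | $7s_1^2+10s_1s_2+7s_2^2+12r_1^2$ |
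| 3 | $(s_1+r_1,\,s_2-r_1,\,r_2,\,s_2+r_1,\,r_1-s_1)$ | $3s_1^2+6s_1s_2+9s_2^2+10r_1^2+8r_1r_2+3r_2^2$ |
| 4 | $(s_1+r_1,\,s_2-r_1,\,r_2+s_3,\,r_2-s_3,\,-s_2-r_1,\,r_1-s_1)$ | $(s_1-s_2)^2+2(s_1+s_3)^2+4(s_2-s_3)^2+2s_2^2+4r_1^2+4r_1r_2+6r_2^2$ |
| 5 | $(s_1+r_1,\,s_2-r_1,\,s_3+r_2,\,r_3,\,s_3-r_2,\,-s_2-r_1,\,s_1-r_1)$ | $2(s_1+2s_3)^2+(s_1+2s_3-s_2)^2+2s_2^2+8r_1^2-4r_1r_3+3r_3^2$ |

The form is positive definite for $k\le4$ and nonnegative for $k=5$. No boundary edge has $k=5$ at both ends, since $\partial R$ would then be a clockwise unit triangle. Hence $\|f\|_\partial^2\lesssim\sum_v(3E_v+2B_v)$, and (4.3) completes the proof. $\square$

## 5. Proof of Theorem 6

The proof has four steps. Step 1 bounds $G$ uniformly in $R$, and Step 2 extracts a limit. Step 3 shows that certain products of limit functions are rational. Step 4 deduces the formulas from this.

Let $a$ be a triangle with $d=d(a)$ large. Let $\chi$ be a fixed smooth cutoff function, rescaled so that it equals 1 for $|t-a|\le d/4$ and 0 for $|t-a|\ge d/2$. Put $P_a=\chi P(\cdot,a)$. By (3.3) and Lemma 9(b),
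$$|D^mP_a(t)|\le C_m(1+|t-a|)^{-m-1},\qquad|D^m(KP_a-\mathbf 1_a)|\le C_md^{-m-2}.\tag{5.1}$$
We also use the weight $W_a(t)=\min(1,|t-a|/d)^3$.

**Step 1.** *For $f=G(\cdot,a)$ we have*
$$\|f\|_\partial+\|W_af\|_{\ell^4(R)}\lesssim d^{-1/2},\qquad|Tf(a)|\gtrsim d^{-1}.\tag{5.2}$$

Write $N=\|f\|_\partial$. Lemma 8 with $h=f-P_a$ gives
$$N^2\lesssim d^{-2}+|Tf(a)|.\tag{5.3}$$
Now $Tf(a)$ is a signed sum of six values of $f$, at triangles near $a$ with the orientation of $a$. The restriction of $f$ to that orientation is annihilated by $K$. Lemmas 9(b) and 11(a) therefore give $|Tf(a)|\lesssim d^{-1/2}N$. Hence $N\lesssim d^{-1/2}$, and Lemma 11(b) gives the $\ell^4$ bound.

Since $K\eta=0$, the function $K(\chi\eta)$ is $O(1/d)$ and is supported where $|t-a|$ is comparable to $d$. By Hölder's inequality and Lemma 11(b),
$$1=\Big|\sum\chi\eta\,Kf\Big|=\Big|\sum f\,K(\chi\eta)\Big|\lesssim d^{1/2}(N+d^{-1}).$$
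Thus $N\gtrsim d^{-1/2}$, and (5.3) gives the lower bound.

**Step 2.** *Along a subsequence, with $\sigma=\varepsilon(t)$ and $\tau=\varepsilon(a)$,*
$$G(t,a)=\frac\delta\pi\operatorname{Re}\big[\eta_t\eta_aX_{\sigma,\tau}(z,w)+\eta_t\bar\eta_aY_{\sigma,\tau}(z,w)\big]+o(\delta),\tag{5.4}$$
*in the sense of Theorem 6. The $Y$'s are holomorphic in $(z,\bar w)$. The $X$'s are holomorphic in $(z,w)$, except for a polar term $\sigma/(z-w)$ when $\tau=-\sigma$. At no point $w$ do $X_{\tau,\tau}(w,w)$ and $Y_{\tau,\tau}(w,w)$ both vanish.*

Let $z,w$ range over a compact subset of $\Omega$, so that $d$ is comparable to $1/\delta$. Put $G^0=G-P$. For $|t-a|\ge d/8$, we get $G^0(t,a)=O(\delta)$ from (5.2) and Lemma 9(b). For $|t-a|<d/8$, the same bound follows from
$$G^0(t,a)=\sum_sP(t,s)\,K\big(\chi G^0(\cdot,a)\big)(s),$$
a sum of $O(d^2)$ terms of size $O(d^{-3})$.

By (3.1), $K$ annihilates $G^0$ in each variable. Lemma 9(b) then gives $D^mG^0=O(\delta^{m+1})$ for all $m$. By the Arzelà–Ascoli theorem, along a subsequence $\delta^{-1}G^0$ converges on each pair of classes, together with all its difference quotients. The same holds for $\delta^{-1}P$ off the diagonal.

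By Lemma 9(c), in each variable the limit has the form $\operatorname{Re}(\eta F)$ with $F$ holomorphic. With (3.3), this gives (5.4). The last assertion follows from the lower bound in (5.2).

**Step 3.** Let $\mathcal R$ be the space of rational functions that have no real poles and are $O(z^{-2})$ at infinity. Let $f$ be a fixed finite real linear combination of functions $G(\cdot,a_j)$, where each $a_j$ has a fixed class and $\delta a_j\to w_j\in\Omega$. By Step 2, away from the $w_j$,
$$f(t)=\delta\operatorname{Re}\big(\eta_tF_{\varepsilon(t)}(\delta t)\big)+o(\delta),$$
with $F_\pm$ meromorphic. *We claim that $F_+F_-\,dz=Q(\varphi)\,d\varphi$ for some $Q\in\mathcal R$ that is real on the real axis.*

We integrate the product of the two parts of $f$. This construction is taken from Chelkak, Laslier and Russkikh [4], and its use for a boundary condition follows Smirnov [17].

To a lattice edge with $t$ on its left and $t'$ on its right, assign the increment $\varepsilon(t)f(t)f(t')$. If $Kf(t)=0$, the increments around $t$ add up to zero, so they define the differential of an affine function on $t$. By (4.2), the increments along $\partial R$ are those of the function $\frac14(y_0+y_1)^2$ of the boundary vertex.

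Let $\psi_\delta$ be the convergent conformal maps onto $\delta R$. Fix an annulus $\mathcal A=\{r_0<|z|<1\}$ that surrounds the limiting preimages of the $w_j$. On $\delta^{-1}\psi_\delta(\mathcal A)$ the increments define a single-valued piecewise affine function $H$, equal to $\frac14(y_0+y_1)^2$ at boundary vertices. By (5.2), its Dirichlet integral is $O(\delta^2)$.

Replace the values of $H$ at boundary vertices by zero. The change has Dirichlet integral $O(\|f\|_\partial^4)=O(\delta^2)$. By conformal invariance, the functions $\delta^{-1}H(\psi_\delta/\delta)$ now have bounded Dirichlet integrals on $\mathcal A$, and they vanish on the unit circle. A subsequence converges weakly in the Sobolev space $H^1(\mathcal A)$, to a function with zero trace on that circle.

We next find the differential of this limit. By (3.2), the increment along a side vector $\xi$ of a triangle $t$ of orientation $\sigma$ is
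$$-\delta^2\operatorname{Re}(\eta_tF_\sigma)\operatorname{Im}(\bar\eta_tF_{-\sigma}\xi)+o(\delta^2),$$
uniformly on compact sets. Averaging over the three values of $\eta_t$ shows that the differential is the pullback of $-\frac12\operatorname{Im}(F_+F_-\,dz)$.

The limit is therefore harmonic, and it extends by odd reflection. Thus the pullback of $F_+F_-\,dz$ is analytic and real along the circle, and it extends to a meromorphic differential on the sphere. This is the claim.

**Step 4.** *Identification of the limit.* Divide each $X$ by $\sqrt{\varphi'(z)}\sqrt{\varphi'(w)}$ and each $Y$ by $\sqrt{\varphi'(z)}\,\overline{\sqrt{\varphi'(w)}}$, and use $\varphi$ as the coordinate. The residues are unchanged, so we may take $\Omega=\mathbb H$. Write $Q^*(z)=\overline{Q(\bar z)}$.

By combining sources of orientation $\tau$ from the three classes, all tending to $w$, we obtain for every $\beta\in\mathbb C$ the pair
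$$F_\sigma=\beta X_{\sigma,\tau}(\cdot,w)+\bar\beta Y_{\sigma,\tau}(\cdot,w).$$
Apply Step 3 and compare the coefficients of $\beta^2$ and $\bar\beta^2$. We find that $Q=X_{+,\tau}X_{-,\tau}$ lies in $\mathcal R$, and that $Q^*=Y_{+,\tau}Y_{-,\tau}$.

The latter has no pole in $\mathbb H$. So $Q$ has at most one pole, which is simple, and since $Q=O(z^{-2})$ it vanishes. It follows that $X_{\tau,\tau}=0$. Step 2 then gives $Y_{\tau,\tau}(w,w)\neq0$, and $Q^*=0$ gives $Y_{-\tau,\tau}=0$.

Write $X=X_{+,-}$ and $Y_\sigma=Y_{\sigma,\sigma}$. By (3.1), $X_{-,+}(z,w)=X(w,z)$, and the function $b(z,w)=(z-\bar w)Y_-(z,w)$ satisfies $b(z,w)=\overline{b(w,z)}$.

Now take left-pointing sources at $w$ and $w'$. The cross term in $F_+F_-$ is
$$\beta\bar\beta'X(z,w)Y_-(z,w')+\bar\beta\beta'X(z,w')Y_-(z,w).$$
The two products thus lie in $\mathcal R$ and are exchanged by $*$. Hence the first has at most simple poles, located at $w$ and $\bar w'$. Its residue at $w$ gives
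$$(z-w)X(z,w)\,b(z,w')=b(w,w').\tag{5.5}$$

Taking $w'=w$ shows that $b$ has no zeros. By (5.5), the quotient $b(z,w')/b(w_0,w')$ does not depend on $w'$. Therefore $b(z,w)=b(z,w_0)\overline{b(w,w_0)}/b(w_0,w_0)$, and we can write $b(z,w)=-\kappa e^{-u(z)-\overline{u(w)}}$ with $u$ holomorphic and $\kappa=\pm1$. Thus
$$X(z,w)=\frac{e^{u(z)-u(w)}}{z-w},\qquad Y_-(z,w)=-\kappa\frac{e^{-u(z)-\overline{u(w)}}}{z-\bar w}.$$

Finally, take a left-pointing source at $w$ and a right-pointing one at $w'$. The cross term gives $Y_+(z,w')Y_-(z,w)=\big(X(z,w)X(w',z)\big)^*$, whence
$$Y_+(z,w')=\kappa\frac{e^{u(z)+\overline{u(w')}}}{z-\bar w'}.$$
Since $A^{-1}(t,a)=\varepsilon(a)G(t,a)$, these are formulas (3.4) and (3.5). $\square$

## 6. Auxiliary interior estimates, and a discrete Carleman inequality

Let $h$ be a real function on the triangles of one orientation. Let $h^{(j)}$ be the piecewise affine interpolation of $h$ from the class $\eta=\zeta^j$, which is itself a triangular lattice. Put
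$$Ih=\tfrac23\big(h^{(0)}+\bar\zeta h^{(1)}+\bar\zeta^2h^{(2)}\big).$$
We write $[h](z)$ for the maximum of $|h|$ within distance 20 of $z$.

**Lemma 9.** (a) *If $h$ has finite support, then $\|Dh\|_2\lesssim\|Kh\|_2$.*

(b) *If $Kh=0$ in a disc $B$ with center $t$ and radius $r\ge r_m$, then $|D^mh(t)|\le C_mr^{-m-1/2}\|h\|_{\ell^4(B)}$.*

(c) *We have $|Ih|\lesssim[h]$, $|\nabla Ih|\lesssim[Dh]$ and $|\bar\partial Ih|\lesssim[Kh]+[D^2h]$. For $|t-z|\le5$,*
$$|h(t)-\operatorname{Re}(\eta_tIh(z))|\lesssim[Kh](z)+[Dh](z).\tag{6.1}$$

*Proof.* (a) The Fourier symbol of $K$ has modulus $|1+e^{i\theta_1}+e^{i\theta_2}|$, which is comparable to the distance from its two zeros. These zeros are characters that are trivial on $\Lambda$, so the symbol of $D$ vanishes there too. Now apply Parseval's identity.

(b) Apply (a) to $h$ times a cutoff function. This bounds the $\ell^2$ norm of $Dh$ on a proportionally smaller disc by $Cr^{-1}\|h\|_{\ell^2(B)}$. Since $D$ commutes with $K$, this can be iterated. The discrete Sobolev inequality on each class then gives $|D^mh(t)|\le C_mr^{-m-1}\|h\|_{\ell^2(B)}$, and Hölder's inequality finishes the proof.

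(c) The first two bounds are clear. Near $z$, the function $h$ differs by $O([D^2h])$ from one that is affine on each class. Such a function has the form $h_0=\operatorname{Re}(\eta F_0)+L$, with $F_0$ complex affine and $L$ real affine. For it, $Ih_0=F_0$, and (3.2) gives
$$Kh_0(t)=3L(t)-\varepsilon(t)\sqrt3\operatorname{Re}(\bar\eta_t\,\bar\partial F_0).$$
These values near $z$ determine $L$ and $\bar\partial F_0$ linearly, which proves the third bound. The same argument with constants in place of affine functions proves (6.1). $\square$

Carleman [3] bounded the $L^4$ norm of a holomorphic function on a simply connected domain by its $L^2$ norm on the boundary. We need a version that tolerates errors. We use Ancona's form of Hardy's inequality [1]: if $U\ne\mathbb C$ is a simply connected domain and $d$ is the distance to its complement, then
$$\|F/d\|_2\le4\|\nabla F\|_2\qquad\text{for }F\in H_0^1(U).\tag{6.2}$$

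**Lemma 10.** *If $F$ is Lipschitz with compact support in a bounded simply connected domain $U$, then*
$$\|F\|_4^2\lesssim\big(\|\nabla F\|_2+\|F\|_\infty\big)\,\|d\,\bar\partial F\|_2.$$

*Proof.* Let $\psi$ map the unit disc conformally onto $U$. Put $\nu=2F\bar\partial F$, $Z=(F^2\circ\psi)\psi'$ and $\mu=\bar\partial Z=(\nu\circ\psi)|\psi'|^2$. Then $Z=\partial\big(\frac2\pi\log|\cdot|*\mu\big)$, and integration by parts gives
$$\|F\|_4^4=\|Z\|_2^2=\frac2\pi\iint\mu(z)\overline{\mu(w)}\log\frac1{|z-w|}.$$
With $g$ the Green function of the disc,
$$\log\frac1{|z-w|}=g(z,w)-\log(1-z\bar w)+i\arg(1-z\bar w).$$
The middle term is holomorphic in $z$, so it integrates to zero against $\mu$. The last term contributes at most $\|\mu\|_1^2=\|\nu\|_1^2$.

By conformal invariance, the first term contributes $4\|\nabla\Psi\|_2^2$, where $\Psi\in H_0^1(U)$ solves $-\Delta\Psi=\nu$. Since $\|\nabla\Psi\|_2^2=\int\nu\bar\Psi$, inequality (6.2) gives $\|\nabla\Psi\|_2\le4\|d\nu\|_2$.

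Finally, $\|d\nu\|_2\le2\|F\|_\infty\|d\,\bar\partial F\|_2$, and (6.2) gives $\|\nu\|_1\le8\|\nabla F\|_2\|d\,\bar\partial F\|_2$. $\square$

**Lemma 11.** *Let $f$ be a real function on the triangles of $R$ and the vertices $p_e$.*

(a) *If $Kf=0$ on $R$, then $\|f\|_{\ell^4(R)}\lesssim\|f\|_\partial$.*

(b) *If $Kf=\mathbf 1_a$ on $R$ and $d(a)$ is large, then $\|W_af\|_{\ell^4(R)}\lesssim\|f\|_\partial+1/d(a)$.*

*Proof.* The two orientations can be treated separately, and we may assume that $R$ is not a single unit triangle. We prove (b) for $f$ supported on the orientation opposite to that of $a$. The proof of (a) is the same, with $P_a$ and $1/d(a)$ replaced by 0, and with $W_a$ and the map $\phi$ below replaced by 1.

Let $N=\|f\|_\partial+1/d(a)$. Put $h=f-P_a$ on $R$, and $h=0$ on all other triangles of the plane. By (5.1) and Lemma 9(a),
$$\|Kh\|_2+\|Dh\|_2\lesssim N.\tag{6.3}$$

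We first control $h$ near $\partial R$. Each boundary edge is a side of exactly one triangle of the orientation considered, and there $h$ is either 0 or $f(t_e)$. Among four consecutive boundary edges starting at a vertex $v$, some two consecutive ones give different triangles. These share a vertex, so their values of $\eta$ differ.

By (6.1), the two values of $h$ at these triangles control $Ih(v)$, and hence $h$ within distance 5 of $v$, up to $O([Kh]+[Dh])$. Summing over $v$, we see that the part of $h$ within distance 3 of $\partial R$ has $\ell^2$ norm $O(N)$. Replace this part by zero. Then (6.3) still holds, and $Ih$ has compact support in the interior of $R$.

Next apply Lemma 9(a) to $(1+d)Dh$. Since $d$ is 1-Lipschitz, (5.1) and (6.3) give
$$\|(1+d)D^2h\|_2\lesssim\|(1+d)DKh\|_2+\|Dh\|_2\lesssim N.\tag{6.4}$$
Here we used that $Kh=\mathbf 1_a-KP_a$ at distance more than 4 from $\partial R$.

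Let $\phi$ map the interior of $R$ conformally onto the unit disc, with $\phi(a)=0$. By the theorems of Schwarz and Koebe, $|\phi|^3$ is comparable to $W_a$, and $|\phi'|\le1/d$. Put
$$F=\phi^3\,I(h+P_a),\qquad\Theta=\|W_a(h+P_a)\|_4.$$
By (5.1), the function $\phi^3IP_a$ has gradient $O(d(a)^{-2})$, and its support has area $O(d(a)^2)$. Similarly, $W_a[D^2P_a]$ and $W_a[\mathbf 1_a]$ are $O(d(a)^{-3})$. Lemma 9(c) and (6.2)–(6.4) therefore give
$$\|\nabla F\|_2+\|d\,\bar\partial F\|_2\lesssim N,\qquad\|F\|_\infty\lesssim\Theta,\qquad\Theta\lesssim\|F\|_4+N.$$
Lemma 10 yields $\Theta^2\lesssim(N+\Theta)N$, so $\Theta\lesssim N$. Restoring the part of $h$ that was removed adds only $O(N)$. $\square$

## 7. Proofs of Theorems 1–3 and Proposition 4

*Proof of Theorems 1 and 2.* It suffices to show that every sequence of configurations has a subsequence along which the assertions hold. Translate so that $z_1=0$, and put $\delta=1/d(0)$. By Koebe's theorems, $\delta R\to\Omega$ along a subsequence. By the hypothesis on $g_R$, we may assume that the $\delta z_j$ tend to distinct points $w_j\in\Omega$. We may also assume that Theorem 6 applies. Then $\delta\rho_R$ and $g_R$ converge to
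$$\rho_\Omega=\frac{2\operatorname{Im}\varphi}{|\varphi'|},\qquad g_\Omega(z,w)=\log\left|\frac{\varphi(z)-\overline{\varphi(w)}}{\varphi(z)-\varphi(w)}\right|.\tag{7.1}$$

We prove (2.2) with $\operatorname{Re}u(w_j)$ in place of $V_R(z_j)$. The case of a single triangle of side two then gives (2.1) and $V_R(z_j)\to\operatorname{Re}u(w_j)$. In particular, no sequence can have $|V_R|\to\infty$. Both theorems follow.

First let $\Delta_j$ be a triangle of side $2m_j$ and orientation $\sigma_j$. Removing it is equivalent to removing the $2m_j$ unit triangles based on its vertical side, since the rest is filled by forced lozenges. We apply Lemma 5 to these unit triangles.

Let $\mathsf S$ be the shift by $i$. If $Kf=0$ and $\varepsilon(t)=\sigma$, then
$$f\big(t+\tfrac12(i+\sigma\sqrt3)\big)=-f(t)-f(t+i).\tag{7.2}$$
On such functions, $1+\mathsf S+\mathsf S^2$ is therefore a translate of the difference $D$ along $\frac12(3i-\sigma\sqrt3)$, a vector of length $\sqrt3$. For each gap, replace the evaluations at its $2m_j$ triangles, the lowest of which is $t$, by the functionals
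$$L_{k,\nu}f=\big(\mathsf S^\nu(1+\mathsf S+\mathsf S^2)^kf\big)(t),\qquad0\le k<m_j,\quad\nu=0,1.$$
This change of basis is unitriangular, so it preserves the Pfaffian.

By Theorem 6, in each variable $\frac{2\pi}\delta A^{-1}$ is asymptotically of the form $\eta F+\bar\eta\tilde F$, with $F$ holomorphic and $\tilde F$ antiholomorphic. In the limit, the pair $\delta^{-k}(L_{k,0},L_{k,1})$ is a linear transform of the pair of Taylor coefficients $(\partial^kF/k!,\ \bar\partial^k\tilde F/k!)$. Its determinant has modulus
$$3^kk!^2\,|\zeta-\bar\zeta|=3^{k+1/2}k!^2.$$
Consequently, with $c$ given by (2.3),
$$\omega_R=\prod_jc(\Delta_j)\,\delta^{m_j^2}\cdot\big(|\operatorname{Pf}\mathcal T|+o(1)\big),$$
where $\mathcal T$ is the matrix of these Taylor coefficients.

Form one group from the holomorphic indices of the right-pointing gaps and the antiholomorphic indices of the left-pointing ones. Form a second group from the remaining indices. By (3.4) and (3.5), $\mathcal T$ vanishes within each group. Its Pfaffian is thus, up to sign, the determinant of the block between the groups.

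The signs in that block follow the pattern $\left(\begin{smallmatrix}\kappa&-1\\-1&\kappa\end{smallmatrix}\right)$, which has rank one and can be factored out. Passing to the coordinate $\varphi$ and removing the factors $\Phi_\sigma$ are triangular operations. What remains is a confluent Cauchy determinant, with nodes $x_j$ and $\bar x_j$ of multiplicity $m_j$. Here $x_j=\varphi(w_j)$ if $\sigma_j=1$, and $x_j=\overline{\varphi(w_j)}$ otherwise. Therefore
$$|\operatorname{Pf}\mathcal T|=\prod_j|\Phi_{\sigma_j}(w_j)|^{2m_j}|\varphi'(w_j)|^{m_j(m_j-1)}\cdot\frac{\prod_{j<j'}|x_j-x_{j'}|^{2m_jm_{j'}}}{\prod_{j,j'}|x_j-\bar x_{j'}|^{m_jm_{j'}}}.$$
Since $q_j=2\sigma_jm_j$, formula (7.1) turns this into (2.2).

Now let the gaps be arbitrary, and apply Lemma 5 to all their unit triangles. The matrix is $M+Z$, where $M$ is block diagonal, with the constant blocks $M_j=(\varepsilon(a)P(t,a))_{t,a\in\Delta_j}$. The entries of $Z$ are $O(\delta)$. They are values of functions that $K$ annihilates in each variable near the gaps.

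The kernel of $M_j$ is the direct sum of a right-pointing and a left-pointing part, whose dimensions differ by $q_j$. Choose a basis of determinant $\pm1$ that begins with bases of these parts. Let $M_j'$ be the invertible block on the remaining basis vectors.

By (7.2), each kernel vector acts on solutions of $Kf=0$ as a fixed finite combination of functionals $L_{k,\nu}$, based at a suitable triangle near the gap. Let $U$ be the block diagonal matrix of the coefficients. Taking a Schur complement, we get
$$\omega_R=\Big(\prod_j|\operatorname{Pf}M_j'|+o(1)\Big)\,\big|\operatorname{Pf}(U\tilde ZU^t)\big|.$$
The entry of $\tilde Z$ for $L_{k,\nu}$ and $L_{k',\nu'}$ is the result of applying these functionals to $Z$, which is $O(\delta^{k+k'+1})$, plus an error $O(\delta^{k+k'+2})$.

By the minor summation formula [13],
$$\operatorname{Pf}(U\tilde ZU^t)=\sum_J\det U_J\,\operatorname{Pf}\tilde Z_J,$$
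where $J$ runs over the sets of columns that give square minors. The term $J$ is $O\big(\delta^{\sum_J(k+1/2)}\big)$.

In a nonzero term, gap $j$ contributes at least $q_j^2/4$ to this exponent. Equality holds only if $J$ selects exactly the functionals used above for a triangle of charge $q_j$ (none if $q_j=0$). So at most one term survives. Its Pfaffian has already been computed, and its coefficient is a product of constants, one for each gap. We put $c(\Delta_j)=0$ if both parts of the kernel of $M_j$ are nonzero. This proves (2.2). $\square$

*Proof of Theorem 3.* Take the subsequence of Theorem 6. The preceding proof gives $V_R(\cdot/\delta)\to V=\operatorname{Re}u$, and $V$ is bounded by Theorem 1.

For (b), the probability is $|G(r,l)|$ by Lemma 5. As $w\to z$,
$$\frac{\Phi_+(z)\Phi_-(w)}{\varphi(z)-\varphi(w)}-\frac1{z-w}\to u'(z).$$
Hence $G(r,l)=\frac13+\frac\delta\pi\operatorname{Re}(\eta_l\eta_ru'(z))+o(\delta)$, and $\eta_l\eta_r=\nu$ by (3.2).

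For (a), note that along the straight side (4.1) reads $f_0+f_4=\sigma(f_3-f_1)$. By (3.2), $\eta_{t_3}-\eta_{t_1}=\gamma\bar\eta_{t_2}$, where $\gamma$ has modulus $\sqrt3$ and is the same at all vertices of the side. Also $\eta_{t_0}+\eta_{t_4}=-\eta_{t_2}$. For $\beta\in\mathbb C$, define
$$f^\beta(t)=\begin{cases}\operatorname{Re}(\eta_t\beta),&\varepsilon(t)=\sigma,\\-\sigma\operatorname{Re}(\eta_t\overline{\gamma\beta}),&\varepsilon(t)=-\sigma.\end{cases}$$
This function satisfies $Kf^\beta=0$, as well as (4.1) along the side.

Let $a$ be left-pointing, of fixed class, with $\delta a\to w\in\Omega$. Let $F_\pm$ be the limit pair of $G(\cdot,a)$. In a half-disc on the side that avoids $w$, the function $G(\cdot,a)+\delta f^\beta$ has $\ell^4$ norm and boundary norm $O(\delta^{1/2})$. The argument of Step 3 applies in this half-disc. It shows that
$$(F_\sigma+\beta)\big(F_{-\sigma}-\sigma\overline{\gamma\beta}\big)\,dz$$
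is analytic and real along the diameter, for every $\beta$.

The terms of first order in $\beta$ show that $F_\pm$ extend across the diameter, and that $|F_{-\sigma}|=\sqrt3\,|F_\sigma|$ on it. By Theorem 6, $|F_+/F_-|=e^{2V+g_\Omega(\cdot,w)}$, and $g_\Omega$ vanishes on the diameter. Hence $e^{2V}=3^{-\sigma/2}$ there, except possibly at isolated zeros of $F_\pm$. These are removable because $V$ is bounded. $\square$

*Proof of Proposition 4.* Let $a$ and $a+i$ be the unit triangles based on the vertical side of the gap. The correlation is $|G(a+i,a)|$. By (5.2), the functions $G(\cdot,a)$ are bounded uniformly in $n$, and any subsequential pointwise limit $f$ has square summable boundary values.

Consider the triangles with vertical side on the line $\operatorname{Re}z=-m\sqrt3/2$. Let $l_m$ and $r_m$ be the restrictions of $f$ to the left-pointing and the right-pointing ones. Take Fourier transforms in the ordinate, as distributions, and put $\lambda=-2\cos(\theta/2)$. Equations (3.1) and (4.1) become
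$$\hat l_{m+1}=\lambda\hat l_m,\qquad\hat r_m=\lambda\hat r_{m+1}+\mathbf 1_{m=2k}\,e^{-i\theta\operatorname{Im}a},\qquad\hat l_0=\pm i\cot(\theta/2)\,\hat r_0.$$

Since $f$ is bounded, testing against smooth functions and letting $m\to\infty$ shows that $\hat l_0=0$ where $|\lambda|>1$, and that $\hat r_0=\lambda^{2k}e^{-i\theta\operatorname{Im}a}$ where $|\lambda|<1$. Both are locally square integrable, so Fourier inversion gives
$$|f(a+i)|=\frac1{2\pi}\int_{2\pi/3}^{4\pi/3}\lambda^{4k}\cot\frac\theta2\,\sin\theta\,d\theta=\frac{J_{2k+1}}\pi,\qquad J_m=\int_0^1\frac{s^{2m}\,ds}{\sqrt{4-s^2}}.$$

On the other hand, [8, Lemma 13] with $\xi=1$ states, after the substitution $s=1-\alpha$, that $\omega_f(k)=\tilde J_{2k+1}/\pi$, where
$$\tilde J_m=\frac{\sqrt3}{4^m}\binom{2m}m\int_0^1\frac{s^{2m+1}\,ds}{(4-s^2)\sqrt{1-s^2}}.$$
Both sequences start at $\pi/6$ and satisfy
$$(2m+2)J_{m+1}=4(2m+1)J_m-\sqrt3.$$
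For $J_m$ this follows by differentiating $s^{2m+1}\sqrt{4-s^2}$, and for $\tilde J_m$ from Wallis' integral. Hence they coincide. $\square$

## References

1. A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, *J. London Math. Soc.* (2) **34** (1986), 274–290.
2. N. Berestycki, M. Lis and W. Qian, Free boundary dimers: random walk representation and scaling limit, arXiv:2102.12873.
3. T. Carleman, Zur Theorie der Minimalflächen, *Math. Z.* **9** (1921), 154–160.
4. D. Chelkak, B. Laslier and M. Russkikh, Dimer model and holomorphic functions on t-embeddings of planar graphs, arXiv:2001.11871.
5. M. Ciucu, The scaling limit of the correlation of holes on the triangular lattice with periodic boundary conditions, *Mem. Amer. Math. Soc.* **199** (2009), no. 935.
6. M. Ciucu, The emergence of the electrostatic field as a Feynman sum in random tilings with holes, arXiv:0710.4490.
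7. M. Ciucu, A triangular gap of size two in a sea of dimers in a 90° angle with mixed boundary conditions, and a heat flow conjecture for the general case, arXiv:1403.0925.
8. M. Ciucu and C. Krattenthaler, The interaction of a gap with a free boundary in a two dimensional dimer system, *Comm. Math. Phys.* **302** (2011), 253–289. Statements are numbered as in arXiv:0912.2023.
9. M. E. Fisher and J. Stephenson, Statistical mechanics of dimers on a plane lattice II, *Phys. Rev.* **132** (1963), 1411–1431.
10. T. Gilmore, Three interactions of holes in two dimensional dimer systems, *Electron. J. Combin.* **24** (2017), P2.17.
11. T. Gilmore, Interactions between interleaving holes in a sea of unit rhombi, arXiv:1601.01965.
12. A. Giuliani, I. Jauslin and E. H. Lieb, A Pfaffian formula for monomer-dimer partition functions, *J. Stat. Phys.* **163** (2016), 211–238.
13. M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, *Linear and Multilinear Algebra* **39** (1995), 285–305.
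14. P. W. Kasteleyn, Graph theory and crystal physics, in *Graph Theory and Theoretical Physics*, Academic Press, 1967, 43–110.
15. R. Kenyon, Local statistics of lattice dimers, *Ann. Inst. H. Poincaré Probab. Statist.* **33** (1997), 591–618.
16. R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, *Invent. Math.* **150** (2002), 409–439.
17. S. Smirnov, Conformal invariance in random cluster models I, *Ann. of Math.* **172** (2010), 1435–1467.
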